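# A short proof of the dot action theorems for dihedral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boretsky, Hodges, Lesnevich, McAllister and Pappe proved that the spline module of a dihedral Hessenberg space is free, constructed a basis of product form, and determined the left and right dot action representations. We give a short, self-contained proof of all three results. The basis comes from one closed formula, and the representations come from the rank of one Vandermonde matrix.

## 1. Introduction

### Definitions

Let $W=\langle s_1,s_2\rangle$ be the dihedral group of order $2n$, $n\ge 3$, with length function $\ell$, longest element $w_0$ and positive roots $\Phi^+$. Put $r=s_1s_2$ and $\zeta=e^{2\pi i/n}$. The group acts on $S=\mathbb C[x,y]$, the symmetric algebra of its reflection representation. A root $\gamma$ gives a linear form $t_\gamma\in S$ and a reflection $s_\gamma$. The Bruhat upper ideal of $w$ is
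$$U_w=\{w\}\cup\{v:\ell(v)>\ell(w)\}.$$

In the root poset, $\gamma<\delta$ if and only if $\ell(s_\gamma)<\ell(s_\delta)$. A *Hessenberg space* is a lower ideal $H\subseteq\Phi^+$ containing both simple roots. Throughout,
$$m=|H|,\qquad h=\lfloor m/2\rfloor,\qquad h'=m-h .$$
Thus $H$ consists of the roots of the $m$ shortest reflections, with a tie broken either way.

Let $\Gamma_H$ be the graph on $W$ with edges $\{w,ws_\gamma\}$, $\gamma\in H$. Let $\ell_H(w)$ be the number of roots of $H$ that $w$ makes negative. Equivalently, it is the number of neighbours of $w$ outside $U_w$. The module of *splines* is
$$M=M_H=\{\rho:W\to S \mid \rho(w)\equiv\rho(ws_\gamma) \bmod t_{w(\gamma)}\ \text{ for all } w\in W,\ \gamma\in H\}.$$

It has a *left* $S$-module structure $(f\rho)(w)=f\rho(w)$ and a *right* one $(f\rho)(w)=w(f)\rho(w)$. It also carries Tymoczko's *dot action* $(u\cdot\rho)(w)=u(\rho(u^{-1}w))$ [T]. The quotients $M/(x,y)M$ for the left and right structures are graded representations of $W$, denoted $L$ and $R$.

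A *Schubert spline* at $w$ is a nonzero element of $M_{\Phi^+}$ that is homogeneous of degree $\ell(w)$ and supported in $U_w$. Remark 4 checks that it is unique up to a scalar and agrees with the recursive definition in [BHLMP].

For $j\in\mathbb Z$, let $V_j$ be the representation induced from the character $r\mapsto\zeta^j$ of $\langle r\rangle$. Then $V_j\cong V_{-j}\cong V_{n-j}$, and $V_1$ is the reflection representation. Write $\alpha,\beta$ for the simple roots, in either order. The irreducible representations of $W$ are [S, §5.3]:

- $\mathbf 1$ and $\operatorname{sgn}$;
- the $V_j$ with $0<j<n/2$;
- for even $n$, two characters $\eta_\alpha$ and $\eta_\beta=\operatorname{sgn}\otimes\eta_\alpha$, where $\eta_\alpha(s_\alpha)=1$ and $\eta_\alpha(s_\beta)=-1$.

For odd $n$, all terms involving $\eta_\alpha,\eta_\beta$ are to be omitted. For $\gamma\in\{\alpha,\beta\}$, put
$$C_\gamma=\operatorname{Ind}_{\langle s_\gamma\rangle}^W\mathbf 1=\mathbf 1+\eta_\gamma+\sum_{0<j<n/2}V_j .$$
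With $q$ recording the degree, also put
$$\mathsf P_k=\mathbf 1+\sum_{j=1}^kV_j,\qquad \mathsf{Co}_H=\mathbf 1+\sum_{i=1}^{m-1}q^iV_{\min(i,m-i)}+q^m\operatorname{sgn}.$$
Following [BHLMP], the simple root $\alpha$ is *$H$-dominant* if some $w=s_\beta s_\alpha\cdots$ with $\ell_H(w)=h$ is adjacent in $\Gamma_H$ to $s_\alpha w$ but not to $s_\beta w$.

### The theorems

Theorem 1 combines the first two main theorems of [BHLMP], and Theorem 2 is the third.

**Theorem 1.** *For either module structure, $M$ is free over $S$, with a homogeneous basis $(\rho_w)_{w\in W}$ such that $\deg\rho_w=\ell_H(w)$. Each $\rho_w$ is a Schubert spline or has the form*
$$
v\longmapsto\begin{cases}\displaystyle c(v)\prod_{\gamma\in H,\ vs_\gamma\notin G}t_{v(\gamma)},& v\in G,\\ 0,&v\notin G,\end{cases}\tag{1}
$$
*where all $c(v)\in\mathbb C^\times$ and the set $G=G_w$ satisfies $w\in G_w\subseteq U_w$. The polynomial $P_H(q)=\sum_w q^{\ell_H(w)}$ is palindromic, and the Hilbert series of $M$ is $P_H(q)/(1-q)^2$.*

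**Theorem 2.** *Let $H\neq\Phi^+$. If $m=2h$, then*
$$
\begin{aligned}
L&=(1+q)(1+q+\dots+q^{m-1})\mathbf 1+q^h(C_\alpha+C_\beta-\mathsf P_h-\mathsf P_{h-1}),\\
R&=\mathsf{Co}_H+q^h(C_\alpha+C_\beta-\mathsf P_h-\mathsf P_{h-1}).
\end{aligned}
$$
*If $m=2h+1$ and $\alpha$ is $H$-dominant, then*
$$
\begin{aligned}
L&=(1+q)(1+q+\dots+q^{m-1})\mathbf 1+(q^h+q^{h+1})(C_\alpha-\mathsf P_h),\\
R&=\mathsf{Co}_H+q^h(C_\alpha-\mathsf P_h)+q^{h+1}(C_\beta-\mathsf P_h).
\end{aligned}
$$

### Previous work and what is new

The case $H=\Phi^+$ belongs to the Schubert calculus of Coxeter groups; see Kaji [K]. For general $H$, the only previous proof I know is that of [BHLMP]. It builds the basis recursively, using partially defined divided differences and the dot action. It then computes $L$ from a Borel presentation of $M_{\Phi^+}$, Poincaré duality, and a linear independence theorem for orbits of splines. Finally it deduces $R$, using a second duality.

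The contribution here is a new proof, in which two short lemmas replace those steps.

- **Lemma 3** writes down a spline supported on any balanced complete bipartite subgraph of $\Gamma_H$. It produces both kinds of basis element without recursion. It also gives a closed formula for the constants in (1), which [BHLMP] determines only recursively.
- **Lemma 5** computes the multiplicity of every $V_j$ in every degree as the nullity of a Vandermonde matrix. This gives $R$, and $L$ follows by one multiplication in the representation ring.

Several ideas are borrowed. The complete bipartite supports appear in [BHLMP, §5]. The substitution in §2 is, in type A, the passage to the twin manifold of Ayzenberg–Buchstaber [AB]; see Masuda–Sato [MS, §4]. The comparison (4) of $L$ with $R$ is used in [MS, §§2–3] and [BHLMP, §7]. Triangular bases of Thom classes are standard [GZ, HT]. The Vandermonde argument at consecutive roots of unity is the one behind the BCH bound for cyclic codes [BR]. Everything we need from these sources is proved below.

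## 2. A change of coordinates

Replace $\rho$ by the function $\phi(w)=w^{-1}(\rho(w))$. Since $s_\gamma$ acts trivially on $S/(t_\gamma)$, the spline condition and the dot action become
$$\phi(w)\equiv\phi(ws_\gamma)\bmod t_\gamma\quad(\gamma\in H),\qquad\qquad (u\cdot\phi)(w)=\phi(u^{-1}w).\tag{2}$$
The letter $\phi$ always denotes a spline written in this form. We call $t_\gamma$, up to a scalar, the *label* of the edge $\{w,ws_\gamma\}$. Form (1) now says that $\phi$ has support $G$, and that its value at $v\in G$ is a scalar times the product of the labels of the edges leaving $G$ at $v$.

The reflection $r^ks_1$ is given by an alternating word of $|2k+1|$ letters. Hence
$$\{s_\gamma:\gamma\in H\}=\{r^ks_1:k\in K\},$$
where $K$ is a set of $m$ **consecutive** integers.

Choose a nonzero linear form $X$ with $r(X)=\zeta X$, and put $Y=s_1(X)$, so that $S=\mathbb C[X,Y]$. The reflection $r^ks_1$ sends $Y$ to $\zeta^kX$, so its root is proportional to $Y-\zeta^kX$. The product of the $m$ labels at any vertex is therefore, up to a scalar,
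$$Q=\prod_{k\in K}(Y-\zeta^kX).$$

For an $n$th root of unity $a=\zeta^i$, write $r_a=r^i$. Every edge of $\Gamma_H$ joins a rotation to a reflection. The vertices $r_a$ and $r_bs_1$ are adjacent exactly when $b/a=\zeta^k$ for some $k\in K$, and the label is then $aY-bX$. For homogeneous $\phi$, the condition on this edge is:
$$\phi(r_a)\text{ and }\phi(r_bs_1)\text{ take the same value at }(X,Y)=(a,b).\tag{3}$$

## 3. The basis

A *$p$-block* of $\Gamma_H$ is a set of $p\ge1$ rotations and $p$ reflections in which every rotation is adjacent to every reflection.

**Lemma 3.** *Every $p$-block $G=\{r_a:a\in A\}\cup\{r_bs_1:b\in B\}$ is the support of a spline of degree $m-p$ and of the form (1). For $a\in A$ and $b\in B$, it is given by*
$$
\phi(r_a)=\frac{Q}{\prod_{b'\in B}(aY-b'X)}\prod_{a'\in A\setminus\{a\}}\frac{a}{a'-a},
$$
$$
\phi(r_bs_1)=\frac{Q}{\prod_{a'\in A}(a'Y-bX)}\prod_{b'\in B\setminus\{b\}}\frac{b}{b-b'} .
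$$

*Proof.* In each formula, $Q$ is divided by the labels of the edges that stay inside $G$. What remains is a nonzero scalar times the product of the labels of the $m-p$ edges that leave $G$. So $\phi$, extended by zero, has the required form and satisfies (2) on every edge not contained in $G$.

Now take an edge $\{r_a,r_bs_1\}$ inside $G$, and let $Q'$ be the polynomial $Q/(aY-bX)$. At $(X,Y)=(a,b)$ we have $aY-b'X=a(b-b')$ and $a'Y-bX=b(a'-a)$. So at this point $\phi(r_a)$ and $\phi(r_bs_1)$ both equal
$$\frac{Q'(a,b)}{\prod_{a'\ne a}(a'-a)\,\prod_{b'\neq b}(b-b')}.$$
This is (3). ∎

**Proof of Theorem 1.** We first construct, for each $w$, a spline $\rho_w$ of the stated kind that has degree $\ell_H(w)$, is supported in $U_w$, and is nonzero at $w$. For $w=w_0$, take $\phi(w_0)=Q$ and $\phi=0$ elsewhere.

Let $l=\ell(w)<n$. The edges given by the simple roots form a $2n$-cycle. Number its vertices consecutively as $v_i$, $i\in\mathbb Z/2n$, with $v_0=e$ and $v_l=w$. Then $\ell(v_i)=|i|$ for $|i|\le n$, so
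$$U_w=\{v_l,v_{l+1},\dots,v_{2n-l-1}\}.$$
Walking $i$ steps along the cycle multiplies on the right by an alternating word of $i$ letters, and the two directions give the two such words. The description of $H$ therefore gives two facts.

(a) The vertices $v_i$ and $v_j$ are adjacent whenever $|i-j|$ is odd and at most $2h-1$.

(b) For some ordering $(k_-,k_+)$ of $h,h'$, the neighbours of $w$ are
$$v_{l-1},v_{l-3},\dots,v_{l-2k_-+1}\qquad\text{and}\qquad v_{l+1},v_{l+3},\dots,v_{l+2k_+-1}.$$

*Case $l<k_-$.* The elements outside $U_w$ of parity opposite to $w$ are the $l$ elements $v_{l-1},v_{l-3},\dots,v_{1-l}$. By (b) they are all neighbours of $w$, so $\ell_H(w)=l$. In $\Gamma_{\Phi^+}$ every rotation is adjacent to every reflection, so $U_w$ is an $(n-l)$-block of that graph. Lemma 3, applied to $\Phi^+$, gives $\rho_w\in M_{\Phi^+}\subseteq M$ of degree $l$ with support $U_w$. This is a Schubert spline.

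*Case $l\ge k_-$.* No vertex in the first list of (b) lies in $U_w$, and exactly $p=\min(k_+,n-l)$ vertices in the second list do. So $\ell_H(w)=m-p$. Put
$$G_w=\{v_l,v_{l+1},\dots,v_{l+2p-1}\}\subseteq U_w .$$
The two endpoints of this arc are adjacent by (b). Any other pair of opposite parity has index difference at most $2p-3\le 2h-1$, and so is adjacent by (a). Thus $G_w$ is a $p$-block, and Lemma 3 gives $\rho_w$.

*These splines form a basis.* Let $\pi_w$ be the product of the $\ell_H(w)$ pairwise coprime forms $t_{w(\gamma)}$ with $\gamma\in H$ and $\ell(ws_\gamma)<\ell(w)$. If a spline $\rho$ vanishes on all elements shorter than $w$, then $\pi_w$ divides $\rho(w)$. In particular, comparing degrees gives $\rho_w(w)\in\mathbb C^\times\pi_w$.

List $W$ in order of nondecreasing length. The $\rho_w$ are triangular in this order, hence independent for either module structure. If $w$ is the first element in the support of $\rho\in M$, then $\rho_w(w)$ divides $\rho(w)$. So, in either structure, subtracting a multiple of $\rho_w$ clears the value at $w$ and changes no earlier value. Repeating this shows that the $\rho_w$ span $M$.

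The Hilbert series follows. Finally, $w_0$ exchanges positive and negative roots, so $\ell_H(w_0w)=m-\ell_H(w)$ and $P_H$ is palindromic. ∎

**Remark 4 (conventions for Schubert splines).** An element of $M_{\Phi^+}$ of degree $\ell(w)$ supported in $U_w\setminus\{w\}$ is zero. Otherwise its value at a shortest element $v$ of its support would have $\ell(v)>\ell(w)$ coprime linear factors. So Schubert splines are unique up to scalars.

In [BHLMP] they are defined directly at $e$ and $w_0$, and elsewhere by $\sigma_w=\partial_\alpha\sigma_{s_\alpha w}$. Here $\alpha$ is simple, $s_\alpha w>w$, and $\partial_\alpha\rho=(\rho-s_\alpha\cdot\rho)/t_\alpha$. In the form (2),
$$(\partial_\alpha\phi)(v)=\frac{\phi(v)-\phi(s_\alpha v)}{t_{v^{-1}(\alpha)}}.$$
The denominator is the label of the edge $\{v,s_\alpha v\}$ of $\Gamma_{\Phi^+}$. So the quotient is a polynomial, and it is the same at both ends of that edge. Modulo the label of any other edge at $v$, the numerators at the two ends agree, and the denominators agree and are nonzero. Hence $\partial_\alpha$ preserves $M_{\Phi^+}$.

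Since $U_{s_\alpha w}\cup s_\alpha U_{s_\alpha w}\subseteq U_w$, downward induction shows that $\sigma_w$ has degree $\ell(w)$, is supported in $U_w$, and is nonzero at $w$. The two definitions therefore agree up to scalars, and we may normalize our basis accordingly.

## 4. The representations

For either module structure, choose a graded $W$-stable complement to $(x,y)M$. Since $M$ is free, multiplication gives isomorphisms $S\otimes L\cong M$ and $S\otimes R\cong M$. They are equivariant if $W$ acts on $S$ naturally in the first and trivially in the second. The graded trace of $u\in W$ on $S$ is $1/\det(1-qu)$. Hence, as power series over the representation ring,
$$R=(1-q)^2M,\qquad L=(1-qV_1+q^2\operatorname{sgn})\,M.\tag{4}$$

For a graded representation $E$ and a representation $\theta$, write
$$E[\theta]=\sum_d q^d\dim\operatorname{Hom}_W(\theta,E_d).$$

**Lemma 5.** *For $0\le j\le n$, we have $R[V_j]=q^\kappa+q^{m-\kappa}$, where $\kappa=\min(j,n-j,h)$.*

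*Proof.* We may assume $j\le n/2$. By Frobenius reciprocity, $\operatorname{Hom}_W(V_j,M_d)$ is isomorphic to the $\zeta^{-j}$-eigenspace of $r$ on $M_d$. By (2) and (3), this eigenspace consists of the functions
$$\phi(r_a)=a^jf,\qquad \phi(r_bs_1)=b^jg\qquad(f,g\in S_d)$$
such that
$$f(1,z)-z^jg(1,z)=0\qquad\text{for all } z=\zeta^k,\ k\in K.$$

These are $m$ linear equations in the $2d+2$ coefficients of $f$ and $g$. The columns of the system are $\pm(\zeta^{ik})_{k\in K}$, where $i$ runs through $0,\dots,d$ and then through $j,\dots,j+d$. As $K$ consists of consecutive integers, rescaling the columns gives a Vandermonde matrix with nodes $\zeta^i$. Its rank is the smaller of $m$ and the number of distinct nodes.

If $j\le d$, there are $\min(n,d+j+1)$ distinct nodes. If $j>d$, then $j+d<n$ and there are $2d+2$. Since $m\le n$, in both cases the rank is $\min(m,\,d+j+1,\,2d+2)$. The solution space therefore has dimension
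$$\max(0,\ d+1-j,\ 2d+2-m).$$

For $j\ge h$ the middle term is redundant, because $d+1-j\ge1$ then implies
$$2d+2-m\ge 2(d+1-j)-1\ge d+1-j.$$
So we may replace $j$ by $\kappa$. As $\kappa\le m-\kappa$, the dimension equals
$$\max(0,\,d+1-\kappa)+\max(0,\,d+1-(m-\kappa)).$$
This is the coefficient of $q^d$ in $(q^\kappa+q^{m-\kappa})/(1-q)^2$. Now apply (4). ∎

**Proof of Theorem 2.** Since $2\le m<n$, we have $1\le h<n/2$.

*The right representation.* Let $\chi$ be a one-dimensional character. By (2), the splines that transform by $\chi$ are the functions $\phi(w)=\chi(w)f$, where $f$ is divisible by $t_\gamma$ for every $\gamma\in H$ with $\chi(s_\gamma)=-1$. By (4),
$$R[\chi]=q^{\#\{\gamma\in H\,:\,\chi(s_\gamma)=-1\}}.$$
We claim that this gives
$$R[\mathbf 1]=1,\qquad R[\operatorname{sgn}]=q^m,\qquad R[\eta_\alpha]=q^h,\qquad R[\eta_\beta]=q^{h'}.\tag{5}$$
The first two values are clear. The signs $\eta_\alpha(r^ks_1)=-\eta_\beta(r^ks_1)$ alternate with $k$, which gives the last two when $m$ is even.

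When $m$ is odd, it suffices to show that $\eta_\alpha(r^ks_1)=1$ at an endpoint $k$ of $K$. Take $w$ as in the definition of dominance. Then $w^{-1}s_\alpha w=r^ks_1$ for some $k\in K$, while the root of $w^{-1}s_\beta w$ is not in $H$. The product of these two reflections is $r^{\pm1}$, so the second is $r^{k\mp1}s_1$. Thus $k$ is an endpoint of $K$, and $\eta_\alpha(r^ks_1)=\eta_\alpha(s_\alpha)=1$. This proves (5).

Put $T_\gamma=C_\gamma-\mathsf P_h=\eta_\gamma+\sum_{h<j<n/2}V_j$. Lemma 5 and (5) say that
$$R=\mathbf 1+q^m\operatorname{sgn}+\sum_{j=1}^h(q^j+q^{m-j})V_j+q^hT_\alpha+q^{h'}T_\beta .$$
The first three terms add up to $\mathsf{Co}_H$ if $m$ is odd, and to $\mathsf{Co}_H+q^hV_h$ if $m$ is even. Since $V_h+T_\beta=C_\beta-\mathsf P_{h-1}$, this is the stated formula for $R$.

*The left representation.* Both $V_1$ and $\operatorname{sgn}$ are self-dual, so (4) gives
$$(1-q)^2L[\theta]=R[\theta]-q\,R[V_1\otimes\theta]+q^2R[\operatorname{sgn}\otimes\theta].$$
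Comparing characters shows that
$$V_1\otimes V_j=V_{j-1}+V_{j+1},\qquad \operatorname{sgn}\otimes V_j=V_j,\qquad V_1\otimes\eta_\gamma=V_{n/2-1}.$$
Substituting Lemma 5 and (5), we obtain
$$
\begin{aligned}
(1-q)^2L[\mathbf 1]&=1-q(q+q^{m-1})+q^{m+2}=(1-q^2)(1-q^m),\\
(1-q)^2L[\operatorname{sgn}]&=q^m-q(q+q^{m-1})+q^2=0.
\end{aligned}
$$
The same substitution gives the remaining multiplicities. In the row for $V_h$, note that $R[V_{h+1}]=q^h+q^{h'}$ because $n-h-1\ge h$.

| $\theta$ | $(1-q)^2L[\theta]$ | $L[\theta]$ for $m=2h$ | $L[\theta]$ for $m=2h+1$ |
|---|---|---|---|
| $V_j$, $0<j<h$ | $0$ | $0$ | $0$ |
| $V_h$ | $(1-q)(q^{h'}-q^{h+1})$ | $q^h$ | $0$ |
| $V_j$, $h<j<n/2$ | $(1-q)^2(q^h+q^{h'})$ | $2q^h$ | $q^h+q^{h+1}$ |
| $\eta_\alpha$ | $(1-q)(q^h-q^{h'+1})$ | $q^h$ | $q^h+q^{h+1}$ |
| $\eta_\beta$ | $(1-q)(q^{h'}-q^{h+1})$ | $q^h$ | $0$ |

Therefore
$$
L=(1+q)(1+q+\dots+q^{m-1})\mathbf 1+\begin{cases}q^h(T_\alpha+T_\beta+V_h),&m=2h,\\ (q^h+q^{h+1})\,T_\alpha,&m=2h+1,\end{cases}
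$$
which is the stated formula for $L$. ∎
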